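# Invasion times for the contact process on two communities: from one bridge to no delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two Erdős–Rényi graphs with $n$ vertices and mean degree $d$ are joined by $m$ bridges, and a supercritical contact process starts at one vertex. Sivakoff found the law of the time needed to invade the second community when $d=n^a$ and $m=o(d/(\log n\log\log n))$. We allow $d\to\infty$ arbitrarily slowly, and we find the limit law of the delay between the two outbreaks throughout the range $1\le m=o(nd)$. There are five regimes. After recentring, the exponential law holds for all $m=o(d)$. At $m\asymp d$ a Luria–Delbrück law replaces it. The delay diverges exactly when $m=o(nd/\log n)$.

## 1. Introduction

### 1.1 The model

Let $G_1,G_2$ be independent $\mathcal G(n,p)$ graphs on disjoint sets $V_1,V_2$, and put $d=np$. Form $G$ by adding a deterministic set $B\subset V_1\times V_2$ of $m$ bridges. A random $B$ independent of $G_1,G_2$ is handled by conditioning.

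Fix $b>1$, and put $\lambda=b/d$ and $\rho=1-1/b$. In the contact process $\xi_t$, each infected vertex recovers at rate $1$ and infects each neighbour at rate $\lambda$. We start from $\xi_0=\{v_0\}\subset V_1$. Fix $\varepsilon\in(0,\rho)$ and let
$$\tau_i=\inf\{t:|\xi_t\cap V_i|>\varepsilon n\}.$$
We write $\mathbb P$ for the joint law of graph and process, and $\mathbb P_G$ for the law given $G$.

### 1.2 Previous results

The best result I know for this model is Sivakoff's [S, Theorem 1.2 of the arXiv version]. If $d=n^a$ with $0<a\le1$ and $m=o(d/(\log n\log\log n))$, then for a suitable $\varepsilon$ and all $x\ge0$,
$$\mathbb P_G(\tau_2\,m/d\le x)\to\rho\big(1-e^{-(b-1)^2x/b}\big)\quad\text{in probability.}\tag{1}$$
He suggests that a similar method may work for smaller degrees. He also argues heuristically that separation of time scales requires $m=O(d)$.

For a single sparse community, survival thresholds are studied in [CD, BNNS, NNS]. Lalley and Su [LS] found the invasion time of a random regular graph up to $o(\log n)$. Invasion times up to $o(1)$ are known for homogeneously mixing populations [BHKK, BEM].

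### 1.3 New results

Let $N(t)$ be the expected size at time $t$ of the contact process started at the root of a Poisson($d$) Galton–Watson tree, averaged also over the tree. Define
$$A(\theta)=\int_0^\infty e^{-\theta t}N(t)\,dt,\qquad\alpha=\inf\{\theta>0:A(\theta)<\infty\}.$$
We will show that $\alpha=b-1+O(1/d)$. So $\alpha$ may be replaced by $b-1$ below when $d\gg\log n$.

Let $\mathcal E,\mathcal E',\mathcal E_1,\mathcal E_2,\dots$ be independent exponential variables of mean one. Let $(z_j)$ be an independent Poisson process on $(0,\infty)$ of intensity $\gamma\,dz/(1+z)$, and put $S_\gamma=\sum_j\mathcal E_j/z_j\in(0,\infty)$. By Campbell's formula,
$$\mathbb Ee^{-uS_\gamma}=u^{-\gamma u/(u-1)}.$$
Thus a Poisson variable with random mean $S_\gamma$ has generating function $(1-s)^{\gamma(1-s)/s}$, which is the Luria–Delbrück law [LC].

Finally, set
$$\gamma_n=\frac{\rho m}d,\qquad y_n=\frac{m\log n}{\rho nd},\qquad X_n=\alpha\tau_1-\log\frac{\rho^2\varepsilon n}{\rho-\varepsilon},\qquad\Delta_n=\alpha(\tau_2-\tau_1).$$

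**Theorem.** *Assume*
$$d\to\infty,\qquad m\ge1,\qquad\max_w\deg_B(w)=o(d),\qquad\deg_B(v_0)=o(d/\log n).\tag{H}$$
*Then $\mathbb P_G(\tau_1=\tau_2=\infty)\to1/b$ and $\mathbb P_G(\tau_1,\tau_2<\infty)\to\rho$ in probability. Under $\mathbb P_G(\,\cdot\mid\tau_1,\tau_2<\infty)$, the following weak limits hold in probability.*

1. *If $\gamma_n\to0$, then $\big(X_n,\ \gamma_n(\Delta_n-\log n)\big)\Rightarrow(-\log\mathcal E,\ \mathcal E')$.*
2. *If $\gamma_n\to\gamma\in(0,\infty)$, then $\big(X_n,\ \Delta_n-\log(\rho^2n)\big)\Rightarrow(-\log\mathcal E,\ -\log S_\gamma)$.*
3. *If $\gamma_n\to\infty$ and $y_n\to0$, then $\big(X_n,\ \Delta_n-\log\frac{\rho^2n}{\gamma_n\log\gamma_n}\big)\Rightarrow(-\log\mathcal E,\ 0)$.*
4. *If $y_n\to y\in(0,\infty)$, then $(X_n,\Delta_n)\Rightarrow(-\log(\mathcal E\cosh y),\ \log\coth y)$.*
5. *If $y_n\to\infty$, then $\Delta_n\Rightarrow0$.*

Sivakoff's hypotheses imply (H). The last condition in (H) is automatic if $v_0$ is not an endpoint of a bridge. The theorem does not treat bounded $d$, or vertices carrying of order $d$ bridges.

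**Corollary.** *Assume (H).*

- *Formula (1) holds if and only if $m=o(d/\log n)$.*
- *With $\tau_2$ replaced by $\tau_2-2\alpha^{-1}\log n$, formula (1) holds for all $m=o(d)$.*
- *Given $\tau_1,\tau_2<\infty$, the delay $\tau_2-\tau_1$ tends to infinity if and only if $m=o(nd/\log n)$.*

So the two macroscopic outbreaks remain separated far beyond $m\asymp d$.

### 1.4 Method and conventions

The division into a branching phase, a linear phase and a deterministic phase is classical [K, BHKK, BEM]. The use of duality at a bridge in case 1 comes from [S].

The difficulty lies in the linear phase. It lasts for a time of order $\log n$, so comparing with a branching process can lose a factor $n^{O(1/d)}$. Instead we construct an almost exact eigenfunction $\psi$ for the joint exploration of graph and epidemic. We control its increments by the susceptibility of an auxiliary percolation on the explored graph.

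We use the graphical construction, additivity and self-duality [L]. Throughout, $n$ is large, and "whp" means with probability $1-o(1)$. A limit statement valid for every fixed $K$ remains valid when $K=K_n\to\infty$ slowly enough; this is what "slowly" means. Put
$$h_w=\lambda\deg_B(w),\quad h=\max_wh_w,\quad\kappa=\lambda m,\quad\beta=\kappa/n,\quad q=\sqrt\lambda,\quad T_n=\alpha^{-1}\log n.$$
Then $\beta\le h\to0$, $\gamma_n=\rho^2\kappa/(b-1)$ and $y_n\sim\beta T_n$. Sections 2–5 also apply when $B=\emptyset$.

## 2. An approximate eigenfunction

A *state* $x=(U,H,I,\ell)$ consists of a finite graph $(U,H)$, a set $I\subset U$ of infected vertices, and numbers $\ell_u\ge0$ for $u\in U$. Let $g(u,v)$ be the probability that $u$ and $v$ are connected in bond percolation on $H$ with parameter $q$. Put
$$c(u)=\sum_vg(u,v),\qquad Q=\sum_{u\in U}c(u),\qquad\Gamma=Q+|H|+\sum_u\ell_u.$$
Since $Q$ is the expected sum of the squared cluster sizes,
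$$1+q\deg_H(u)\le c(u)\le\sqrt Q.\tag{2}$$

**Lemma 1.** *Let $t(w,u)$ be the first time at which $u$ can be reached from $(w,0)$ by rate-$\lambda$ arrows along $H$, ignoring recoveries. If $\theta\ge q$, then $\sum_u\mathbb Ee^{-\theta t(w,u)}\le c(w)$.*

*Proof.* Let $\chi(S)$ be the expected number of vertices connected to $S$ in the percolation. For an edge $e=uv$ with $u\in S$ and $v\notin S$,
$$\chi(S\cup\{v\})-\chi(S)\le q^{-1}\sum_{z\notin S}\mathbb P(e\text{ is open and pivotal for }z\leftrightarrow S).$$
For each $z$, at most one boundary edge of $S$ is open and pivotal. So the sum of the left side over boundary edges is at most $(\chi(S)-|S|)/q$.

Let $S_t=\{u:t(w,u)\le t\}$. Since $\lambda/q\le\theta$, the process $e^{-\theta t}\chi(S_t)+\theta\int_0^te^{-\theta s}|S_s|\,ds$ is a supermartingale. It starts at $c(w)$, and its second term increases to $\sum_ue^{-\theta t(w,u)}$. ∎

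Let $\mathcal L$ be the generator of the following *tree dynamics* on states. For each $u\in I$:

- $\ell_u$ grows at unit speed;
- $u$ recovers at rate $1$;
- $u$ infects each $H$-neighbour at rate $\lambda$;
- at rate $be^{-\lambda\ell_u}$, a new infected vertex with $\ell=0$ is attached to $u$.

**Proposition 2.** *We have $\alpha=b-1+O(\lambda)$. There is a function $\psi\ge0$ on states, invariant under relabelling, with the following properties. The constant $C$ depends only on $b$.*

*(a) $|\psi-|I||\le C\lambda\Gamma$.*

*(b) Adding an isolated infected vertex with $\ell=0$ raises $\psi$ by exactly $1$. Infecting $u\in U$ raises it by an amount in $[0,Cc(u)]$. Adding an edge $uv$ raises it by an amount in $[0,C(c(u)+c(v))]$.*

*(c) $|\mathcal L\psi-\alpha\psi|\le CQ/n$. The sum, over all jumps of the tree dynamics, of the rate times the absolute change of $\psi$ is at most $CQ$.*

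*Proof.* Attach to each $u\in U$ a Poisson($de^{-\lambda\ell_u}$) number of children, each the root of an independent Poisson($d$) Galton–Watson tree. Run the contact process on this graph from $I$. For $\theta>\alpha$, put
$$R(x)=\mathbb E\int_0^\infty e^{-\theta t}|\xi_t|\,dt,\qquad A=A(\theta).$$
Reveal an attached edge when an infected vertex first sends an arrow along it. By Poisson thinning, the revealed state follows the tree dynamics. Conditioning on the first jump gives $\mathcal LR=\theta R-|I|$; finiteness of $R$ follows from (3) below. Also $R(o)=A$, where $o$ is the state consisting of one infected vertex with $\ell=0$.

*Step 1: a decomposition.* Let $p_u(s)=\mathbb P(u\in\xi_s)$. For each attached child of $u$, consider the first arrow from $u$ to that child, whether or not $u$ is infected at the time. These first arrows form a Poisson process of intensity $be^{-\lambda(\ell_u+s)}ds$. A child's subtree has no influence on the process before its first arrow.

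The infection in that subtree contains the process started in the subtree by the first arrow, provided $u$ is infected at that moment. It is contained in the union of this process and those started in the subtree by all later arrows from $u$. The expected discounted number of later arrows from $u$ is at most $d(\lambda/\theta)^2$. Hence
$$0\le R(x)-\sum_{u\in U}\int_0^\infty e^{-\theta s}p_u(s)\big(1+Abe^{-\lambda(\ell_u+s)}\big)ds\le\frac{b\lambda A|U|}{\theta^2}.\tag{3}$$

For $x=o$ we have $p_u(s)\ge e^{-s}$, so $A\ge Ab/(1+\theta+\lambda)$. Thus $\alpha\ge b-1-\lambda$. Ignoring recoveries gives $N(t)\le\sum_kd^k(\lambda t)^k/k!=e^{bt}$, so $\alpha\le b$. From now on take
$$\theta=\alpha+1/n,\qquad\psi=R/A.$$

*Step 2: proof of (a).* A vertex $u\in U$ can be reinfected only along $H$, or by a child that has already received its first arrow. So
$$0\le p_u(s)-e^{-s}\mathbf 1_{u\in I}\le\lambda s(\deg_H(u)+bs).$$
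As $A\ge1/(1+\theta)$, (3) yields
$$\psi(x)=|I|\,\frac{b+1/A}{1+\theta}+O\Big(\lambda\Big(|U|+|H|+\sum_u\ell_u\Big)\Big).\tag{4}$$
Taking $x=o$ shows that the fraction is $1+O(\lambda)$. This proves (a).

*Step 3: proof of (b).* The first claim holds because $R$ is additive over components.

For the others, regard $w\in U$ as a permanent source, as in the root-added process of [BNNS]. That is, consider all infection paths that start at $w$ at some time $s\ge0$. Such a path cannot visit $u\in U$ before time $t(w,u)$. If it ends in a tree attached to $u$, it enters that tree for the last time after $t(w,u)$. Arrows from $u$ into its attached trees have mean intensity at most $b$ and are independent of $t(w,u)$. By Lemma 1, the expected discounted size of the set reached is at most
$$\theta^{-1}(1+bA)\sum_u\mathbb Ee^{-\theta t(w,u)}\le CAc(w).$$
This bounds the effect of infecting $w$. It also bounds the effect of a new edge $uv$: after its last use of that edge, an infection path runs in the old graph from $u$ or $v$. The lower bounds follow from monotonicity.

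*Step 4: $A\ge n/C$.* Run the tree dynamics from $o$, and let $\mu(t)$ be the mean of $\psi$ at time $t$. Then $\mu(t)=A^{-1}\int_0^\infty e^{-\theta s}N(t+s)\,ds$, so $\mu'=\theta\mu-N/A$ and $\mu(0)=1$. The mean of $|U|+|H|+\sum\ell_u$ is at most $1+(2b+1)\int_0^tN$. By (4), $\mu(t)\le C(1+\int_0^tN)$.

Let $\theta'=\alpha-1/n$ and $J_T=\int_0^Te^{-\theta't}N(t)\,dt$. Integrating $(e^{-\theta't}\mu)'$ gives
$$J_T\le A\Big(1+\frac2n\int_0^Te^{-\theta't}\mu(t)\,dt\Big)\le A+\frac{CA}n(1+J_T).$$
Since $\theta'<\alpha$, we have $J_T\to\infty$ as $T\to\infty$. This forces $CA\ge n$. Now (4) at $x=o$ gives $\alpha=b-1+O(\lambda)$, because $1/n\le\lambda$.

*Step 5: proof of (c).* By (b), $\psi\le CQ$. So $\mathcal L\psi-\alpha\psi=\psi/n-|I|/A=O(Q/n)$.

Raising $\ell_u$ by $\delta$ removes a Poisson number of attached trees, with mean at most $b\delta$. By (b), $\psi$ is therefore $Cc(u)$-Lipschitz in $\ell_u$. Thus the growth of $\ell$ and the recoveries contribute $O(Q)$ to $\mathcal L\psi$. All other jumps are upward, and their total contribution is at most $\mathcal L\psi+CQ\le C'Q$. ∎

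## 3. Exploring the two communities

Let $\mathcal F_t$ be generated by the recoveries of infected vertices and the arrows sent by infected vertices up to time $t$. Community $i$ has a state $(U_i,H_i,I_i,\ell)$. Here $I_i=\xi_t\cap V_i$, and $U_i$ is the set of vertices of $V_i$ ever infected. The set $H_i$ consists of the edges of $G_i$ that have carried an observed arrow. The number $\ell_u$ is the total time for which $u$ has been infected.

By Bayes' formula, given $\mathcal F_t$, the pairs $uv\notin H_i$ in $V_i$ are edges independently, with probabilities $\pi(\ell_u+\ell_v)$, where
$$\pi(\ell)=\frac{pe^{-\lambda\ell}}{1-p+pe^{-\lambda\ell}}\le p,\qquad0\le\pi(\ell)-pe^{-\lambda\ell}\le p^2\lambda\ell.\tag{5}$$
So the state follows the first three rules of the tree dynamics, together with these two:

- For $u\in I_i$ and $v\in V_i\setminus\{u\}$ with $uv\notin H_i$, the edge $uv$ is revealed and $v$ is infected at rate $\lambda\pi(\ell_u+\ell_v)\le b/n$.
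- Each $w\in V_i$ is infected through bridges at rate $r_w=\lambda\,\#\{\text{infected bridge neighbours of }w\}$.

Let $\psi_i,Q_i,\Gamma_i$ be the functions of Section 2 evaluated at this state. Let $h_w^*=\lambda\,\#\{\text{bridge neighbours of }w\text{ in }U_1\cup U_2\}$, so that $r_w\le h_w^*\le h_w$. Define
$$Z_i=|I_i|,\qquad F_i=\sum_{w\in I_i}h_w,\qquad Y_i=\sum_{w\in U_i}h_wc(w),\qquad Y_i^*=\sum_{w\in U_i}h_w^*c(w).$$
The total rate of immigration into community $i$ is $r_i=F_{3-i}\le\kappa$. We have $\max(F_i,Y_i^*)\le Y_i\le h\Gamma_i$. The processes $\Gamma_i,Y_i,Y_i^*$ are nondecreasing.

Write $\mathcal D$ for the drift of a process in the filtration $(\mathcal F_t)$, and $\mathcal V$ for the rate of its predictable quadratic variation.

**Lemma 3.** *While $\Gamma_i\le n$,*
$$\mathcal D\psi_i=\alpha\psi_i+r_i+O(\Gamma_i^2/n+Y_i^*),\qquad\mathcal V\psi_i\le C\Gamma_i^{3/2}+r_i,\tag{6}$$
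$$\mathcal D\Gamma_i\le C\psi_i+Cq\Gamma_i+r_i,\qquad\mathcal DY_i\le C\beta\Gamma_i+CqY_i+hr_i.\tag{7}$$
*Let $\Gamma,Y,Y^*$ denote sums over both communities, and let $J_i=F_i-\beta Z_i$. While $\Gamma=o(n)$,*
$$\mathcal DY^*\le o(1)Y,\qquad|\mathcal DJ_i+J_i|\le o(1)(\beta\Gamma+Y),\qquad\mathcal VJ_i\le Ch(\beta\Gamma+Y).\tag{8}$$

*Proof of (6).* A vertex $u\in I_i$ infects vertices of $V_i\setminus U_i$ at total rate $(n-|U_i|)\lambda\pi(\ell_u)$. By (5), this differs from $be^{-\lambda\ell_u}$ by at most $(b|U_i|+b^2\ell_u)/n$. Each such jump changes $\psi_i$ by at most $Cc(u)$.

Edges revealed inside $U_i$ contribute at most $(C/n)\sum_{u,v\in U_i}(c(u)+c(v))\le C\Gamma_i^2/n$ to the drift. Immigration changes $\psi_i$ by exactly $1$ at $w\notin U_i$, and by $O(c(w))$ at $w\in U_i$. It therefore contributes $r_i+O(Y_i^*)$. Proposition 2(c) now gives the drift.

Apart from immigration outside $U_i$, the sum of rates times absolute jumps is $O(\Gamma_i)$. Each of these jumps is $O(\sqrt{\Gamma_i})$ by (2). This bounds $\mathcal V\psi_i$.

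*Proof of (7).* Regard vertices outside $U_i$ as isolated. Adding an edge $uv$ increases $g(w,z)$ by at most
$$q\big(g(w,u)g(v,z)+g(w,v)g(u,z)\big).$$
This follows by conditioning on the cluster of $w$, as in [AN].

Take fixed weights $f_w\ge0$ on $V_i$. Let $Q_f=\sum_{w\in U_i}f_wc(w)$ and $\tilde f(u)=\sum_wf_wg(w,u)$. Revealing $uv$ increases $Q_f$ by at most $f_v+q(\tilde f(u)c(v)+\tilde f(v)c(u))$. Sum over $u\in I_i$ and $v\in V_i$, using $\sum_{u\in U_i}\tilde f(u)=Q_f$ and $Q_i\le n$. Edge revelations thus contribute at most
$$\frac{b\|f\|_1}n(Z_i+qQ_i)+3bqQ_f\tag{9}$$
to $\mathcal DQ_f$. Immigration contributes at most $\sum_wr_wf_w$.

Take $f\equiv1$ and $f_w=h_w$. The drift of $|H_i|+\sum\ell_u$ is at most $(b+1)Z_i$, and $Z_i\le\psi_i+C\lambda\Gamma_i$. This gives (7).

*Proof of (8).* We have $\sum_{w\in V_1\cup V_2}h_w^*=\sum_{u\in U_1\cup U_2}h_u\le Y$. With the weights $h^*$ frozen, (9) and immigration therefore give $Y^*$ a drift of at most $C(\Gamma/n+q+h)Y$.

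The weights change when a new vertex $v$ is reached, which happens at rate at most $b\Gamma/n+h$. This change increases $Y^*$ by $\lambda\sum c(w)$, summed over the explored bridge neighbours $w$ of $v$. The sum of these increases over $v$ is at most $Y$. This proves the first bound.

Next, $\pi(\ell)\ge p(1-\lambda\ell)$. Also, (2) gives $\lambda\sum_{w\in U_i}h_w\deg_{H_i}(w)\le qY$. Listing the jumps gives
$$\mathcal DF_i=-F_i+b\beta Z_i+O(\lambda\beta\Gamma+\Gamma Y/n+qY+hr_i),$$
$$\mathcal DZ_i=(b-1)Z_i+O(\lambda\Gamma+\Gamma^2/n+r_i).$$
Subtract $\beta$ times the second line from the first, and use $r_i\le Y$. This gives the second bound.

Finally, the jumps of $J_i$ have size at most $h$. The same listing shows that the sum of rates times absolute jumps of $J_i$ is $O(\beta\Gamma+Y)$. ∎

## 4. The linear phase

A *system* is either one community or both. Letters without a subscript denote sums over the system. In the next proposition, time may be restarted at any finite $\mathcal F$-stopping time.

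**Proposition 4.** *Let $\sigma$ be a stopping time. Let $T\ge0$, $a\ge1$ and $\varrho(t)\ge0$ be deterministic, possibly depending on $n$. Suppose that*
$$\mathbb E[(r(t)-Y(t))_+;\,t<\sigma]\le\varrho(t),\qquad\mathbb E[\Gamma(0);\sigma>0]+\int_0^Te^{-\alpha t}\varrho(t)\,dt\le a,$$
*and that $ae^{\alpha T}=o(n)$ and $\beta T=O(1)$. For a one-community system, suppose also that $\beta T\to0$. For the two-community system, $r\le Y$ and we take $\varrho=0$.*

*Then there is a stopping time $\zeta\le\sigma\wedge T$ with $\mathbb P(\zeta<\sigma\wedge T)\to0$ for which the following hold. Write $\bar f(t)=\mathbb E[f(t\wedge\zeta);\sigma>0]$ and $\varphi_i(t)=e^{-\alpha t}\psi_i(t)$. Constants may depend on the bound for $\beta T$.*

*(a) We have $\bar\Gamma(t)\le Cae^{\alpha t}$. Hence $e^{-\alpha t}Z_i(t)=\varphi_i(t)+o_{\mathbb P}(a)$ on $\{t\le\zeta,\ \sigma>0\}$ for each deterministic $t$. If $Y(0)=0$ and $\varrho=0$, then $\bar Y(t)\le Ca\beta e^{\alpha t}$.*

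*(b) For deterministic $K\in[0,T]$, uniformly in $t\in[K,\zeta]$,*
$$\varphi_i(t)=\varphi_i(K)+\int_K^te^{-\alpha s}r_i(s)\,ds+o_{\mathbb P}(a)+O_{\mathbb P}(a^{3/4}e^{-\alpha K/4}).$$

*(c) For the two-community system, with $k=\beta\bar\Gamma+\bar Y$,*
$$\mathbb E[|F_i(t)-\beta\psi_i(t)|;\,t<\zeta]\le k(0)e^{-t}+o(1)\big(k(t)+\sqrt{k(t)}\big).$$

*(d) For the two-community system, if $ae^{\alpha K}\to\infty$, then uniformly in $t\in[K,\zeta]$,*
$$\varphi_i(t)=\varphi_i(K)\cosh(\beta(t-K))+\varphi_{3-i}(K)\sinh(\beta(t-K))+o_{\mathbb P}(a).$$

*Proof.* (a) Put $\eta(t)=(ae^{\alpha t}/n)^{1/2}$ and
$$\zeta=\sigma\wedge T\wedge\inf\{t:\Gamma(t)>n\eta(t)\}.$$
Before $\zeta$ we have $\Gamma=o(n)$ and $\Gamma^2/n\le\eta\Gamma$. Write $\hat f=e^{-\alpha t}\bar f$ and $\hat\varrho=e^{-\alpha t}\varrho$. By (6) and (7),
$$\hat\psi'\le C\eta\hat\Gamma+C\hat Y+\hat\varrho,\qquad\hat\Gamma'\le-\tfrac\alpha2\hat\Gamma+C\hat\psi+\hat\varrho,\qquad\hat Y'\le-\tfrac\alpha2\hat Y+C\beta\hat\Gamma+h\hat\varrho.$$

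Let $M(t)=a+\sup_{s\le t}\hat\psi(s)$. The second inequality gives $\hat\Gamma\le CM$. The third then gives $\int_0^t\hat Y\le Cha+C\beta\int_0^tM$. The first now gives
$$M(t)\le Ca+C\int_0^t(\eta+\beta)M.$$
Since $\int_0^T(\eta+\beta)=O(1)$, Gronwall's inequality yields $M\le Ca$. The bounds on $\bar\Gamma$ and $\bar Y$ follow, and so does
$$\int_0^T\hat Y\le Ca(h+\beta T).\tag{10}$$
The claim about $Z_i$ follows from Proposition 2(a).

By Markov's inequality, the probability that the barrier $n\eta$ stops the process during $[j,j+1)$ is at most $\bar\Gamma(j+1)/(n\eta(j))\le C\eta(j)$. The sum over integers $0\le j\le T$ is $O(\eta(T))=o(1)$.

(b) Integrate (6). The term $\int_0^\zeta e^{-\alpha s}\Gamma^2/n\,ds$ has mean $O(a\eta(T))=o(a)$.

The term $\int_0^\zeta e^{-\alpha s}Y^*ds$ also has mean $o(a)$. For one community this follows from (10). For two communities, (8) gives $\bar Y^*(t)\le ha+o(1)\int_0^t\bar Y$, and (10) applies again.

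The martingale part has predictable quadratic variation at most
$$C\int_K^\zeta e^{-2\alpha s}\Gamma^{3/2}ds+\int_K^\zeta e^{-2\alpha s}r\,ds.$$
The second integral has mean at most $Cae^{-\alpha K}$. For the first, use that $\Gamma$ is nondecreasing and $x\mapsto x^{2/3}$ is subadditive. Its moment of order $2/3$ is at most
$$C\sum_{j\ge0}e^{-4\alpha(K+j)/3}\,\bar\Gamma(K+j+1)\le Cae^{-\alpha K/3}.$$
So the quadratic variation is $O_{\mathbb P}(a^{3/2}e^{-\alpha K/2})$. Conclude with Lenglart's inequality: a square-integrable martingale $\mathcal M$ started at $0$ satisfies $\mathbb P(\sup|\mathcal M|>x)\le v/x^2+\mathbb P(\langle\mathcal M\rangle_\infty>v)$.

(c) Apply (8) to $e^tJ_i(t)$. Since $k$ is nondecreasing,
$$\mathbb E[|J_i(t)|;t<\zeta]\le k(0)e^{-t}+o(1)k(t)+C\sqrt{hk(t)}.$$
Also $\beta|Z_i-\psi_i|\le C\lambda\beta\Gamma$.

(d) We have $k(0)\le2ha$, and $\int_0^Te^{-\alpha t}k\,dt=O(a)$ by (a) and (10). By (c) and Cauchy–Schwarz, we may replace $r_i$ in (b) by $\beta\psi_{3-i}$ at a cost of $o_{\mathbb P}(a)$. Hence
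$$\varphi_i(t)=\varphi_i(K)+\beta\int_K^t\varphi_{3-i}(s)\,ds+o_{\mathbb P}(a).$$
Gronwall's inequality finishes the proof. ∎

## 5. Large and small populations

### 5.1 Large populations

**Lemma 5.** *Whp, $G$ is such that each of the following has $\mathbb P_G$-probability $1-o(1)$, uniformly in the initial configuration and in $S,S'$.*

*(a) On a fixed time interval, $Z_i/n$ stays within $o(1)$ of the solution of $x'=bx(\rho-x)$ with the same initial value.*

*(b) For fixed $0<x_0<x_1<\rho$: if $Z_i(0)\ge x_1n$, then $Z_i\ge x_0n$ up to time $n^2$.*

*(c) For fixed $\delta>0$ and $S,S'\subset V_1$ of size at least $\delta n$, there is an infection path in $G_1$ from $S\times\{0\}$ to $S'\times\{1\}$.*

*Proof.* By Bernstein's inequality and a union bound over $3^n$ pairs, whp all disjoint $S,S'\subset V_i$ satisfy
$$\lambda e(S,S')=b|S||S'|/n+O(n/\sqrt d).$$
Bridges contribute a rate of at most $\kappa=o(n)$. So, with $x=Z_i/n$, the count $Z_i$ jumps up at rate $n(bx(1-x)+o(1))$ and down at rate $nx$. Doob's and Gronwall's inequalities give (a).

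For $x\in[x_0,x_1]$, the ratio of the upward rate to the downward rate exceeds a constant greater than $1$. By gambler's ruin, each descent from level $x_1n$ reaches $x_0n$ before returning with probability $e^{-\Omega(n)}$. The expected number of downward jumps by time $n^2$ is at most $n^3$. This gives (b).

For (c), the process started from $S$ whp keeps at least $\delta n/3$ infected vertices during $[0,1]$. The fraction $f=|\xi_t\cap S'|/n$ then has drift at least $b(\delta/3)(\delta-f)-f-o(1)$. Its martingale part is $o(1)$, so $f(1)>0$ whp. ∎

**Lemma 6.** *Let $\omega\to\infty$ slowly. Let $s\le n^2$ be a stopping time, and write $Z_i(s)=ne^{-\alpha\omega}\Lambda$. On any event on which $\log\Lambda$ is tight,*
$$\alpha(\tau_i-s-\omega)=\log\frac{\rho\varepsilon}{\rho-\varepsilon}-\log\Lambda+o_{\mathbb P}(1),$$
*and, locally uniformly in $t\in\mathbb R$,*
$$\frac{Z_i(s+\omega+t)}n=\frac{\rho\Lambda e^{\alpha t}}{\rho+\Lambda e^{\alpha t}}+o_{\mathbb P}(1).$$

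*Proof.* Since $Z_i(s)=o_{\mathbb P}(n)$, Lemma 5(b) shows that $\tau_i>s$ whp on the event. Take $\omega$ so slow that Lemma 5(a) holds on intervals of length $2\omega$ and $(\alpha-b+1)\omega\to0$. Then solve the logistic equation. ∎

### 5.2 Small populations

Let $\mathcal G_t$ be generated by $G$ and the graphical construction up to time $t$. We use the standard Poisson embedding [BM]. On an enlarged space there are four independent planar Poisson processes, independent of $G$. The upward and downward jumps of $Z_1$ and $Z_2$ are their points lying below the corresponding $\mathcal G_t$-rates.

Fix $M$. When one of the first $M$ vertices of $U_i$ is reached, its pairs with the unreached vertices are still independent edges with probability $p$. Its degree is therefore $d(1+o_{\mathbb P}(1))$. So whp, while $|U_i|\le M$, the $\mathcal G_t$-rates satisfy
$$Z_i\text{ jumps down at rate }Z_i\text{ and up at rate }(b+o(1))Z_i+r_i,\qquad F_i\le hZ_i.\tag{11}$$

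Let $\mathcal Z$ be the linear birth–death process with rates $b$ and $1$, started from one individual and built from the Poisson processes of community 1. Classically [H, Chapter V], $e^{-(b-1)t}\mathcal Z(t)\to W$ almost surely. The event $W=0$ is extinction and has probability $1/b$. Given $W>0$, the variable $\mathcal E=\rho W$ is exponential with mean one. Note that $W$ is independent of $G$.

By (11), whp $Z_1=\mathcal Z$ and $Z_2=0$ on $[0,K]$ when $K\to\infty$ slowly. In particular, $\tau_1=\tau_2=\infty$ whp on $\{W=0\}$.

Suppose that $\beta T_n=O(1)$ and $e^{\alpha T}=o(n)$. Proposition 4(d), with $a=1$ and $\sigma=\infty$, gives uniformly on $[K,T]$
$$\varphi_1(t)=W\cosh\beta t+o_{\mathbb P}(1),\qquad\varphi_2(t)=W\sinh\beta t+o_{\mathbb P}(1).\tag{12}$$

## 6. Proof of the theorem

Every subsequence has a further subsequence in one of the five cases, so it suffices to treat these. We work on $\{W>0\}$. Limiting variables will be constructed independently of $G$, or their laws will be computed conditionally on $G$. By Markov's inequality, errors that are small under $\mathbb P$ are also small under $\mathbb P_G$, in probability. This gives the assertions about $\mathbb P_G$.

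### Case 4, and $X_n$ in cases 1–3

Apply (12) at time $T_n-\omega$, and then Lemma 6. In case 4, the values of $\Lambda$ for the two communities are $W\cosh y+o_{\mathbb P}(1)$ and $W\sinh y+o_{\mathbb P}(1)$. This proves case 4.

In cases 1–3, community 1 has $\Lambda=W+o_{\mathbb P}(1)$. Hence $X_n=-\log\mathcal E+o_{\mathbb P}(1)$.

### Preliminaries for cases 1–3

*Bridges at $v_0$.* By (H), whp no bridge at $v_0$ carries an arrow before time $3T_n$. Up to that time we may delete these bridges. This makes $Y(0)=0$ and lowers $\kappa$ by $o(1)$. In cases 2 and 3 we delete them altogether. This is legitimate because the conclusions for the modified graph give $\tau_1,\tau_2<3T_n$ whp on $\{W>0\}$.

*No early crossing.* Since $r_2\le Y$, Proposition 4(a) for the two-community system gives
$$U_2(t)=\emptyset\ \text{ whp},\qquad\text{if }e^{\alpha t}=o(n)\text{ and }\beta e^{\alpha t}\to0.\tag{13}$$

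*Late immigration.* Suppose that $\kappa=O(1)$, and that $s$ is an $\mathcal F$-stopping time with $\Gamma_2(s)$ tight. If $K,\omega\to\infty$ slowly, then
$$e^{-\alpha(T_n-\omega)}Z_2(s+T_n-\omega)=e^{-\alpha K}Z_2(s+K)+o_{\mathbb P}(1).\tag{14}$$
To see this, apply Proposition 4(a),(b) to community 2 restarted at $s$, with $\varrho=\kappa$ and $a$ constant. Take $\sigma=0$ if $\Gamma_2(s)>M$ and $\sigma=\infty$ otherwise. Then let $M\to\infty$.

*The isolated process.* Let $\xi^\circ$ be the process from $v_0$ that uses only $G_1$, and let $F^\circ(t)=\sum_{u\in\xi_t^\circ}h_u$. Until an infection is sent back across a bridge, $\xi\cap V_1=\xi^\circ$ and $r_2=F^\circ$. Section 5 applies to $\xi^\circ$ with the same $W$. By symmetry, under $\mathbb P$ the set $\xi_t^\circ\setminus\{v_0\}$ is uniformly distributed given its size.

### Case 1

Here $\kappa\to0$ and $1/\kappa\le n$. We first show that, for fixed $z>0$,
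$$\int_{T_n}^{T_n+z/\kappa}F^\circ(t)\,dt=\rho z\,\mathbf 1_{W>0}+o_{\mathbb P}(1).\tag{15}$$

Let $K\to\infty$ slowly, with $\kappa K\to0$. By Lemmas 6 and 5(b), on $\{W>0\}$ we have $|\xi_t^\circ|/n\ge\rho-o_{\mathbb P}(1)$ throughout $[T_n+K,n^2]$. By symmetry,
$$\mathbb P(u\in\xi_t^\circ)\ge\rho^2-o(1)\tag{16}$$
uniformly over these $t$ and over $u\ne v_0$.

Inequality (16) also holds for $u=v_0$ and $t\in[3T_n,n^2]$. Run the process from $(v_0,0)$ and the dual process from $(v_0,t)$, each for time $(t-1)/2$. Given $G$ they are independent, and each ends with at least $\rho n/2$ vertices with probability $\rho-o_{\mathbb P}(1)$. Lemma 5(c) connects the two sets in the remaining unit of time.

Let $\mathcal A_{u,t}$ be the event that the dual process in $G_1$ from $(u,t)$ survives for time $K$. By self-duality and Section 5.2, $\mathbb P_G(\mathcal A_{u,t})=\rho+o_{\mathbb P}(1)$. The law of this conditional probability does not depend on $(u,t)$. Now
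$$\{u\in\xi_t^\circ\}\subset\{\xi_K^\circ\ne\emptyset\}\cap\mathcal A_{u,t}.$$
The two events on the right are independent given $G$, so their intersection has probability $\rho^2+o(1)$. By (16), the two sides differ by an event of probability $o(1)$, uniformly.

Given $G$, the events $\mathcal A_{u,t}$ and $\mathcal A_{u,t'}$ are independent when $|t-t'|>K$. So the time average of $\mathbf 1_{\mathcal A_{u,t}}$ over an interval of length $z/\kappa\gg K$ tends to $\rho$ in $L^1$. Average over $u$ with weights $h_u/\kappa$. The pairs $(u,t)$ not covered by (16) contribute at most $\kappa K+2h_{v_0}T_n=o(1)$ to the integral. This proves (15).

By (13) and $\kappa\to0$, whp $U_2(T_n)=\emptyset$. Fix $M$, and let $s_M$ be the first time at which $Z_2=M$. From any stopping time, the integral of $F^\circ$ up to the next bridge arrow from $\xi^\circ$ is a unit exponential variable independent of the past, truncated at the total remaining integral. By (15), on the time scale $1/\kappa$ these waiting times are asymptotically exponential with rate $\rho$.

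By (11), each such arrow starts an excursion of $Z_2$ that whp follows a birth–death process until it hits $0$ or $M$. The excursion takes time $O_{\mathbb P}(1)$, and whp no further infection crosses a bridge during it. Given the past, it reaches $M$ with probability $\rho_M+o_{\mathbb P}(1)$, where $\rho_M=\rho/(1-b^{-M})$.

The event $\{W>0\}$ agrees whp with $\{\xi_K^\circ\ne\emptyset\}\in\mathcal G_{T_n}$. On this event, conditionally on $\mathcal G_{T_n}$, the variable $\kappa(s_M-T_n)$ is therefore asymptotically exponential with rate $\rho\rho_M$. Moreover, $\Gamma_2(s_M)$ is tight.

After $s_M$, the process $Z_2$ whp follows a birth–death process started from $M$ individuals for a slowly diverging time. By (14) and Lemma 6,
$$\tau_2=s_M+T_n+O_{\mathbb P}(1)$$
outside an event of probability $b^{-M}+o(1)$. Now let $M\to\infty$, and use $\alpha\gamma_n\sim\rho^2\kappa$ and $\tau_1=T_n+O_{\mathbb P}(1)$. This gives $\gamma_n(\Delta_n-\log n)\Rightarrow\mathcal E'$. The limit is independent of $\mathcal E$, because $W$ is $\mathcal G_K$-measurable up to $o_{\mathbb P}(1)$.

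### Case 2

Here $\kappa\to\kappa_0=(b-1)\gamma/\rho^2$. Given $|\xi_t^\circ\setminus\{v_0\}|$, the variable $F^\circ(t)$ is the sum of a sample drawn without replacement. Its conditional variance is at most $\sum_{u\in V_1}h_u^2\le h\kappa\to0$. Thus, uniformly in $t$,
$$\mathbb E\big|F^\circ(t)-\kappa|\xi_t^\circ|/n\big|\to0.$$
By Lemma 6, on each bounded interval the $L^1$ distance between $F^\circ(T_n+\cdot)$ and
$$\iota(t)=\kappa_0\rho\,\frac{z(t)}{1+z(t)},\qquad z(t)=\frac{We^{(b-1)t}}\rho,$$
tends to zero in probability.

Let $\mathcal Z'$ be the birth–death process on $\mathbb R$ with immigration rate $\iota$, which is integrable at $-\infty$. Build it from the Poisson processes of community 2, shifted by $T_n$. These are independent of $(G,W)$. Combine (13), (11) and the convergence of the rates. For fixed $K$, whp $Z_2(T_n+t)=\mathcal Z'(t)$ for all $t\le K$, and no infection has been sent back by then. In particular, $\Gamma_2(T_n)$ is tight.

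The immigrants whose families survive arrive at times $t_j$ with intensity $\rho\,\iota(t)\,dt$. Given $W>0$, the points $z_j=z(t_j)$ therefore form a Poisson process of intensity
$$\frac{\kappa_0\rho^2}{b-1}\,\frac{dz}{1+z}=\gamma\,\frac{dz}{1+z}.$$
This does not depend on $W$. Now sum the martingale limits of the families. Those arriving after time $t$ contribute $O(e^{-(b-1)t})$ in mean. Hence, in probability as $K\to\infty$,
$$e^{-(b-1)K}\mathcal Z'(K)\to\sum_je^{-(b-1)t_j}\frac{\mathcal E_j}\rho=\frac{WS_\gamma}{\rho^2},$$
with $S_\gamma$ independent of $(G,W)$.

By (14) with $s=T_n$,
$$Z_2(2T_n-\omega)=ne^{-\alpha\omega}\big(WS_\gamma/\rho^2+o_{\mathbb P}(1)\big).$$
Lemma 6 gives $\Delta_n=\log(\rho^2n)-\log S_\gamma+o_{\mathbb P}(1)$.

### Case 3

Here $\kappa\to\infty$ and $\beta\log n\to0$. Define times $t_0<t_1<t_2<t_3$, all tending to infinity, by
$$e^{\alpha t_0}=\frac1{\beta\sqrt{\log\kappa}},\qquad e^{\alpha t_1}=\frac1\beta,\qquad e^{\alpha t_2}=\frac n{\sqrt{\log\kappa}},\qquad e^{\alpha t_3}=\frac{\alpha n}{\beta\log\kappa}.$$

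Apply Proposition 4 to both communities, with $a=1$, $T=t_2$ and $\sigma=\infty$. Since $Y(0)=0$, we have $k(t)\le C\beta e^{\alpha t}$ and
$$\mathbb E[r_2(t);t<\zeta]\le C\beta e^{\alpha t}.\tag{17}$$
For $t\ge t_1$, the bound in Proposition 4(c) is $o(\beta e^{\alpha t})$. Together with (12), this gives
$$\int_{t_1}^{t_2}e^{-\alpha s}r_2\,ds=\beta(t_2-t_1)\big(W+o_{\mathbb P}(1)\big),\qquad t_2-t_1\sim\alpha^{-1}\log\kappa.$$
By (17), the integral over $[t_0,t_1]$ is $O_{\mathbb P}(\beta\log\log\kappa)$. Since $r_2\le\kappa$, the integral over $[t_2,\infty)$ is $O(\beta\sqrt{\log\kappa})$. Hence, for all $t\ge t_2$,
$$\int_{t_0}^te^{-\alpha s}r_2\,ds=\frac{\beta\log\kappa}\alpha\big(W+o_{\mathbb P}(1)\big).\tag{18}$$

Now apply Proposition 4 to community 2 alone, restarted at $t_0$ and run until $t_3-\omega$. We take $\omega$ slow enough that $t_3-\omega\ge t_2$. In the original clock, define $\sigma$ as follows:

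- $\sigma=t_0$ if $U_2(t_0)\ne\emptyset$;
- otherwise, $\sigma=\zeta\vee t_0$ if $\zeta<t_2$;
- otherwise, $\sigma=\infty$.

By (13), $\sigma=\infty$ whp. By (17), we may take $\varrho$ to be $C\beta e^{\alpha t}$ at original times $t<t_2$, and $\kappa$ afterwards. We may therefore take
$$a=Ce^{\alpha t_0}\beta\log\kappa=C\sqrt{\log\kappa}\to\infty.$$
The hypotheses hold, since $ae^{\alpha(t_3-\omega-t_0)}=O(ne^{-\alpha\omega})$ and $t_3-t_0\le T_n$.

Proposition 4(a),(b) with $K=0$, together with (18), gives
$$Z_2(t_3-\omega)=ne^{-\alpha\omega}\big(W+o_{\mathbb P}(1)\big).$$
By Lemma 6,
$$\Delta_n=\alpha(t_3-T_n)+o_{\mathbb P}(1)=\log\frac{\rho^2n}{\gamma_n\log\gamma_n}+o_{\mathbb P}(1).$$

### Case 5

Fix $y>0$ and $\delta\in(0,1)$. Put $T=y/\beta$, which is $o(\log n)$, and $a=\lceil ne^{-\alpha(T+\omega)}\rceil$. Then $a\to\infty$ and $a=o(n)$.

Use sums over both communities, and the clock $\vartheta=\int_0^tZ=\sum_u\ell_u$. Let $s$ be the first time at which
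$$Z=a,\qquad\text{or}\qquad Z<\delta(1+\vartheta),\qquad\text{or}\qquad\Gamma>\sqrt{an}.$$
Before $s$ we have $t\le\vartheta\le a/\delta$. In the clock $\vartheta$ and the filtration $\mathcal F$, the process $Z$ jumps down at rate $1$. By (5), it jumps up at rate at least
$$b(1-\Gamma/n)(1-\lambda\vartheta/Z)=b-o(1).$$

By (7), the drift of $\Gamma$ in this clock is at most $C+o(1)\Gamma/Z\le C+\Gamma/(2(1+\vartheta))$. Integrating gives $\mathbb E\Gamma(s)\le Ca/\delta$. So the third alternative has probability $o(1)$.

A random walk from $1$ with upward rate $b$ and downward rate $1$ stays above $\delta(1+\vartheta)$ forever with a probability that tends to $\rho$ as $\delta\to0$. By comparison with such walks,
$$\liminf_n\mathbb P(Z(s)=a)\ge\rho-o_\delta(1),$$
where $o_\delta(1)\to0$ as $\delta\to0$. Also, $Z(s)=a$ implies $W>0$, outside an event of probability $o(1)$. So these two events agree up to probability $o_\delta(1)+o(1)$.

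Restart at $s$, and apply Proposition 4(d) with $K=0$ and with $Ca/\delta$ in place of $a$. On $\{Z(s)=a\}$ we get $Z_i(s+T)=ne^{-\alpha\omega}\Lambda_i$, where
$$\Lambda_i=\frac{Z_i(s)}a\cosh y+\frac{Z_{3-i}(s)}a\sinh y+o_{\mathbb P}(1).$$
Both $\Lambda_1$ and $\Lambda_2$ lie in $[\sinh y,\cosh y]$ up to $o_{\mathbb P}(1)$. By Lemma 6, both $\tau_i$ are finite whp on this event, and $|\Delta_n|\le\log\coth y+o_{\mathbb P}(1)$. Let $\delta\to0$ and $y\to\infty$. This completes the proof of the theorem. ∎

### Proof of the corollary

The second statement is case 1, since $\alpha\gamma_n\sim(b-1)^2m/(bd)$. It implies (1) when $m\log n/d\to0$.

Conversely, suppose that $m\log n/d$ is bounded away from zero along a subsequence. If $m=o(d)$ along it, the second statement shows that $\tau_2m/d$ is whp bounded away from zero. This contradicts (1). Otherwise $m/d$ is bounded away from zero along a further subsequence. Since $\tau_2\to\infty$ in probability by Section 5.2, (1) fails again.

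For the third statement, the delay diverges in cases 1–3 and is tight in cases 4 and 5. ∎
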